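\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ra}{\rightarrow}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\I}{\mathbf{i}}
\newcommand{\Spinc}{\ensuremath{\mathrm{Spin}^c}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Sol}{\mathsf{S}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bd}{\mathbf{d}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{MainThm}[1]{\par\medskip\noindent{\bf Theorem #1.}\itshape}{\par\medskip}

\begin{document}

\title[Seiberg-Witten invariants and circle actions]{Seiberg-Witten Invariants and Circle Actions:\\ A Short Proof}
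\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baldridge's theorem identifying the
Seiberg-Witten moduli space of a 4-manifold with a fixed point free
circle action with that of the quotient 3-orbifold, and of his formula
for the invariants. The Seiberg-Witten map is a sum of two terms whose
$L^2$ inner product is constant on the configuration space. The value
of the constant identifies the solutions. The vanishing of its second
derivative identifies the tangent spaces and lets us compare signs.
The case $b_+=1$ is included.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to compute the Seiberg-Witten invariants of a
4-manifold with a fixed point free circle action from one integral
identity. Let $X$ be a closed, connected, oriented smooth 4-manifold
with such an action, taken to be effective. The orbit space $Y$ is a
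3-orbifold, and $\pi:X\ra Y$ is an orbifold circle bundle. Its Euler
class $\chi$ lies in the group $\Pic^t(Y)$ of orbifold line bundles.
Baldridge expressed the invariants of $X$ in terms of those of $Y$,
first for free actions by means of a gluing theorem \cite{B1}, and then
in general \cite{B2}. Theorems A, B and C below are his. Our
contribution is the proof.

The first theorem says which \Spinc\ structures matter.

\begin{MainThm}{A}
If $b_+(X)>1$ and $SW^4_X(\xi)\neq0$, then $\xi$ is the pullback of a
\Spinc\ structure on $Y$.
\end{MainThm}

The cases $b_+\leq1$ appear in subsection \ref{sec:restrictions}.

Choose a connection form $\I\eta$ for $\pi$, an orbifold metric $g_Y$,
and a closed imaginary orbifold 2-form $\delta$. Put
$g_X=\eta\otimes\eta+\pi^*g_Y$. Let $\M^*(Y,g_Y,\delta)$ be the moduli
space of irreducible solutions on $Y$, taken over all \Spinc\
structures. Let $\mathcal N^*(X,g_X,\pi^*(\delta)^+)$ be the moduli
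space of irreducible solutions on $X$, taken over the \Spinc\
structures that are pullbacks. The equations are those of \cite{B2} and
are recalled in sections 2 and 3. The main theorem holds for every
value of $b_+$.

\begin{MainThm}{B}
Pullback is a homeomorphism
\[\pi^*:\M^*(Y,g_Y,\delta)\ra\mathcal N^*(X,g_X,\pi^*(\delta)^+)\]
and identifies Zariski tangent spaces. One of these spaces is smooth
exactly when the other is, and $\pi^*$ is then a diffeomorphism.
\end{MainThm}

Counting points with signs gives the formula for the invariants.

\begin{MainThm}{C}
Suppose that $b_+(X)\geq1$ and $\xi=\pi^*\xi_0$. For compatible
homology orientations,
\[SW^4_X(\xi)=\sum_{\xi'\equiv\xi_0\bmod\chi}SW^3_Y(\xi').\]
If $b_+(X)>1$, all other \Spinc\ structures on $X$ have invariant zero.
If $b_+(X)=1$, the formula holds in both chambers of $X$; when
$b_1(Y)=1$ the right side is taken in the corresponding chamber of $Y$.
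\end{MainThm}

Here is the idea. The Seiberg-Witten map of $X$ is a sum $V+G$, where
$V$ measures change along the orbits and $G$ is the 3-dimensional
Seiberg-Witten map in the horizontal directions. If the \Spinc\
structure is a pullback, then
\[\langle V,G\rangle_{L^2}=0\]
at \emph{every} configuration. So $V=G=0$ at a solution. Up to this
point the argument is in substance that of \cite{B2}, where the
identity is obtained at solutions only.

The longest step in \cite{B2} is the comparison of the linearized
equations. It takes a second Bochner calculation, two lemmas on cross
terms, and a commutator computation with the connection matrices of
$g_X$. Having the identity at all configurations removes this step. Its
quadratic term at a solution says that $dV(u)$ and $dG(u)$ are
orthogonal, so a solution $u$ of the linearized equations has $dV(u)=0$.
A short gauge fixing lemma then shows that $u$ comes from $Y$. The same
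two facts give the continuity of $(\pi^*)^{-1}$ and the comparison of
signs, which are not spelled out in the arXiv version of \cite{B2}. We
also work equivariantly on $X$ throughout, so no classification of
orbifold bundles is needed.

Several ingredients are old. For $Y\times S^1$ the identity is the
energy identity of the Chern-Simons-Dirac flow (see \cite{D,KM}). The
reduction along circle fibers and the descent in Lemma \ref{lem:descent}
go back to Mrowka, Ozsv\'ath and Yu \cite{MOY}. Doan \cite{Do} carries
out a related reduction on a surface times a circle. Taking the second
variation of an energy identity is a familiar device for instantons and
vortices. For earlier work on orientations in similar settings, see
Nicolaescu \cite{N2} on circle bundles and Ruberman and Saveliev
\cite{RS} on mapping tori. We quote only the foundational facts listed
in subsections \ref{sec:inv3} and \ref{sec:inv4}.

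\section{Seiberg-Witten theory on the quotient}

\subsection{Definitions}

Write $S^1=\BR/2\pi\BZ$, and let $\T$ generate the action, so that
$\eta(\T)=1$. Put $H=\ker\eta$. A form is \emph{horizontal} if
$\iota_\T$ kills it. We orient $H$ so that $\vol_X=\eta\wedge\vol_Y$,
and $*$ denotes the Hodge star of $H$.

Each orbit has a neighborhood $S^1\times_\Gamma U$, with $\Gamma$ finite
and $U$ a 3-ball. These balls are the orbifold charts of $Y$.
Restriction to them gives the following dictionary, which may be taken
as the definition of objects on $Y$.
\begin{enumerate}
\item An orbifold bundle is an $S^1$-equivariant bundle on $X$, and $TY$
corresponds to $H$. We write $\Lie$ for the infinitesimal action on
sections; on forms it is the Lie derivative along $\T$.
\item An orbifold section is an invariant section. An orbifold form is
an invariant horizontal form.
\item An orbifold connection is an invariant connection with
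$\nabla_\T=\Lie$. Equivalently, its parallel transport along the orbits
is the action.
\end{enumerate}
Pulling back to $X$ means forgetting the action, so we usually omit
$\pi^*$.

\subsection{Orbifold line bundles}

Up to a sign convention, $\chi$ is the class of $X\times\BC$ with the
action of weight one.

\begin{lem}\label{lem:pic}
The kernel of $\pi^*:\Pic^t(Y)\ra H^2(X;\BZ)$ is $\BZ\chi$.
\end{lem}

\begin{proof}
Clearly $\pi^*\chi=0$. A unitary action on the trivial line bundle has
$\Lie=\T+\I h$ for some real function $h$. Let $\bar h$ be the average
of $h$ over the orbits, and solve $\T k=\bar h-h$. Multiplying the
trivialization by $e^{\I k}$ replaces $h$ by $\bar h$. Since the action
has period $2\pi$, the function $\bar h$ is integer valued, and hence
constant.
\end{proof}

\subsection{The equations on $Y$}

A \Spinc\ structure on $Y$ is a Hermitian orbifold bundle $W$ of rank 2
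with a skew-adjoint Clifford multiplication $\rho$ by $T^*Y$, normalized
by $\rho(\vol_Y)=-1$. Two of them differ by a unique element of
$\Pic^t(Y)$. A \emph{configuration} $\C=(A,\Psi)$ consists of a unitary
connection on $\det W$ and a section of $W$. It is \emph{irreducible} if
$\Psi\not\equiv0$. Let $D_A$ be the Dirac operator, and define the
imaginary 1-form $\tau(\Psi)$ by
\begin{equation}\label{eq:tau}
\langle\rho(b)\Psi,\Psi\rangle=2\langle b,\tau(\Psi)\rangle
\quad\text{for all imaginary 1-forms }b.
\end{equation}
Inner products of imaginary forms are taken positive definite. The
Seiberg-Witten equations on $Y$ are
\begin{equation}\label{eq:sw3}
G(A,\Psi):=\big(*(F_A+\delta)-\tau(\Psi),\ -D_A\Psi\big)=0.
\end{equation}

On both $X$ and $Y$, pairs consisting of a 1-form and a spinor are given
the inner product
\[\langle(a,\psi),(a',\psi')\rangle
=\int_X\langle a,a'\rangle+2\Real\langle\psi,\psi'\rangle.\]
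The infinitesimal gauge action at $\C$ sends an imaginary function $f$
to
\[\bd_\C f=(-df,\tfrac12f\Psi).\]
Configurations are of Sobolev class $L^2_k$ for a fixed $k\geq5$. Every
solution is gauge equivalent to a smooth one.

\subsection{The invariant of $Y$}\label{sec:inv3}

We recall the definition; see \cite{MT,L} for manifolds and
\cite{B2,C} for orbifolds. The operator
\[\K_\C(f,v)=\big(\bd_\C^*v,\ \bd_\C f+dG_\C(v)\big)\]
is elliptic and self-adjoint. At an irreducible solution its kernel is
the Zariski tangent space $\ker\bd_\C^*\cap\ker dG_\C$. The solution is
\emph{regular} if $\K_\C$ is invertible. For a residual set of closed
forms $\delta$, every irreducible solution is regular.

The sign of a regular solution $(A,\Psi)$ is defined using the path
$\K_s=\K_{(A,s\Psi)}$, $0\leq s\leq1$. We have $\K_0=P\oplus(-D_A)$,
where
\[P(f,b)=(-d^*b,\ *db-df).\]
A \emph{homology orientation} of $Y$ is an orientation of the
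determinant line $\det P$. Combine it with the complex orientation of
the real determinant line of $D_A$, and transport the result along the
path to $\det\K_1=\BR$. This gives the sign.

Reducible solutions for $\xi'$ exist only on the wall
$2\pi c_1(\xi')+[\I\delta]=0$ in $H^2(Y;\BR)$. For generic $\delta$ off
the wall, $SW^3_Y(\xi')$ is the signed count of solutions. It is
independent of $g_Y$ and $\delta$ if $b_1(Y)>1$. If $b_1(Y)=1$, it
depends only on the side of the wall.

\section{The 4-manifold}

\subsection{Cohomology}

Put $N=\pi^*H^2(Y;\BR)\subset H^2(X;\BR)$, and let $\chi_\BR$ be the
real Euler class.

\begin{lem}\label{lem:coh}
The intersection form vanishes on $N$, and $b_+(X)=b_-(X)=\dim N$. This
number is $b_1(Y)$ if $\chi_\BR=0$, and $b_1(Y)-1$ otherwise.
\end{lem}

\begin{proof}
Horizontal 4-forms vanish, so $N$ is isotropic. The real Gysin sequence
\[0\ra H^1(Y)\ra H^1(X)\ra\BR\xrightarrow{\chi_\BR}H^2(Y)\ra N\ra0\]
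and the duality $b_2(Y)=b_1(Y)$ give the last assertion, as well as
$\dim N=b_1(X)-1$. Since $\T$ has no zeros, $X$ has Euler characteristic
zero, so $b_2(X)=2\dim N$. A nondegenerate form with an isotropic
subspace of half the dimension has signature zero.
\end{proof}

\subsection{\Spinc\ structures over $X$}

Use $\eta$ to identify the two spinor bundles of a \Spinc\ structure
$\xi$ on $X$ with one bundle $W$. Clifford multiplication $W^+\ra W^-$
then takes the form $b\eta+a\mapsto\rho(a)-b$, where $\rho$ is a
Clifford multiplication by $H^*$ with $\rho(\vol_Y)=-1$. Thus a \Spinc\
structure on $Y$ is a pair $(W,\rho)$ on $X$ together with a lift of the
action. By Lemma \ref{lem:pic},
\begin{equation}\label{eq:fiber}
\pi^*\xi'\cong\pi^*\xi_0\quad\Longleftrightarrow\quad
\xi'\equiv\xi_0\bmod\chi.
\end{equation}

As in \cite{B2}, give $TX=\BR\T\oplus H$ the metric connection
$d\oplus\pi^*\nabla^Y$, where $\nabla^Y$ is the Levi-Civita connection
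of $g_Y$. A connection $A$ on $\det W$ then determines a unitary
connection $\nabla^A$ on $W$ compatible with $\rho$. The curvature of
$\pi^*\nabla^Y$ is horizontal, so the curvature $R^A$ of $\nabla^A$
satisfies
\begin{equation}\label{eq:curv}
\iota_\T R^A=\tfrac12\,\iota_\T F_A\cdot\mathrm{Id}_W.
\end{equation}

\begin{lem}\label{lem:descent}
If $\iota_\T F_A=0$, then $\xi$ is a pullback. If moreover
$\nabla^A_\T\Psi=0$ and $\Psi\not\equiv0$, then there is a lift of the
action for which $(A,\Psi)$ is a configuration on $Y$.
\end{lem}

\begin{proof}
Parallel transport along the orbits is a unitary flow $\Phi_t$ on $W$.
It preserves $\rho$, because parallel transport in $H$ is the circle
action. It preserves $\nabla^A$, because the Lie derivative of a
connection along the horizontal lift of $\T$ is $\iota_\T R^A$, which
vanishes by (\ref{eq:curv}). Hence $\Phi_{2\pi}$ is a gauge
transformation fixing $A$, that is, a constant $e^{2\pi\I c}$. The flow
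$e^{-\I ct}\Phi_t$ is a lift of the circle action. Under the further
hypothesis $\Phi_t$ preserves $\Psi$, so we may take $c=0$.
\end{proof}

Every closed form representing $c_1(\xi)$ equals $\frac{\I}{2\pi}F_A$
for some $A$. So $\xi$ is a pullback if and only if its real Chern class
lies in $N$. In particular, defining $\mathcal N^*$ by requiring
$c_1(\xi)$ to be a pullback gives the same space.

\subsection{The equations on $X$}

Let $e_1,e_2,e_3$ be a local orthonormal frame of $H$, and put
$D_A=\sum\rho(e^i)\nabla^A_{e_i}$. The equations on $X$ are
\[F_A^++\delta^+=(*\tau(\Psi))^+,\qquad (D_A-\nabla^A_\T)\Psi=0.\]
Write a 2-form as $\omega=\eta\wedge\iota_\T\omega+\omega^h$. Then
$2\iota_\T(\omega^+)=\iota_\T\omega+*\omega^h$, and $\iota_\T$ is
injective on self-dual forms. So the equations say that $\F:=V+G$
vanishes, where
\begin{align*}
V(A,\Psi)&=\big(\iota_\T F_A,\ \nabla^A_\T\Psi\big),\\
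G(A,\Psi)&=\big(*(F_A^h+\delta)-\tau(\Psi),\ -D_A\Psi\big).
\end{align*}
On configurations pulled back from $Y$, the map $V$ vanishes and $G$ is
the map (\ref{eq:sw3}).

\subsection{The invariant of $X$}\label{sec:inv4}

Any metric connection on $TX$ may replace the Levi-Civita connection:
the moduli spaces remain compact and the invariants are unchanged
\cite[Corollary 4.4 and Theorem 4.6]{OS}. The remaining facts are in
\cite{M,N1}.

The operator $\TT_\C(u)=(\bd_\C^*u,\ d\F_\C(u))$ is elliptic. Since the
Euler characteristic and signature vanish, its index is
$\frac14c_1(\xi)^2$. The invariant $SW^4_X(\xi)$ is zero if this index
is negative, or if the moduli space is empty for some metric and
perturbation. When $b_+=1$ the last statement refers to the chamber of
that perturbation. The chamber of $(g_X,\delta^+)$ is determined by the
sign of the self-dual part of $2\pi c_1(\xi)+[\I\delta]$.

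Suppose the index is zero. An irreducible solution is \emph{regular} if
$\TT_\C$ is invertible. Its sign is defined as on $Y$, using
$\TT_s=\TT_{(A,s\Psi)}$. Here
\[\TT_0=Q\oplus(\nabla^A_\T-D_A),\qquad Q(a)=(-d^*a,\ 2\iota_\T d^+a),\]
and a homology orientation of $X$ is an orientation of $\det Q$. If all
solutions are irreducible and regular, they are finite in number modulo
gauge, and $SW^4_X(\xi)$ is their signed count.

Finally, we use the slice theorem on both $X$ and $Y$. If $\C$ is
irreducible, then $u\mapsto[\C+u]$, for $u$ in a small ball of
$\ker\bd_\C^*$, is a chart on the space of configurations modulo gauge.

\section{\Spinc\ structures and solutions}

\subsection{Which \Spinc\ structures contribute}\label{sec:restrictions}

\begin{MainThm}{A}
Let $\xi$ be a \Spinc\ structure on $X$ that is not a pullback. Then
$b_+(X)\geq1$. If $b_+(X)>1$, then $SW^4_X(\xi)=0$. If $b_+(X)=1$, the
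invariant vanishes in the chamber of the zero perturbation, and in both
chambers when $c_1(\xi)^2<0$.
\end{MainThm}

This follows from the identity on which the whole paper rests.

\begin{thm}\label{thm:identity}
Every configuration $\C$ on $X$ satisfies
\[\langle V(\C),G(\C)\rangle=\kappa,\qquad\text{where }\
\kappa=2\pi^2c_1(\xi)^2+2\pi c_1(\xi)\cdot[\I\delta].\]
\end{thm}

At a solution $G=-V$, so $\|V\|^2=-\kappa$. Therefore
\begin{equation}\label{eq:vanish}
\text{if $\kappa\geq0$, every solution has }V=G=0.
\end{equation}
By Lemma \ref{lem:coh}, $\kappa=0$ whenever $\xi$ is a pullback.

\begin{proof}[Proof of Theorem A]
The real class $c_1(\xi)$ is not in $N$, so $b_2(X)\neq0$ and
$b_+(X)\geq1$. If $c_1(\xi)^2<0$, the index is negative. Otherwise take
$\delta=0$, so that $\kappa\geq0$. By (\ref{eq:vanish}) a solution,
reducible or not, would have $\iota_\T F_A=0$. This contradicts Lemma
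\ref{lem:descent}, so the moduli space is empty.
\end{proof}

\subsection{Proof of the identity}

Compute over the dense set of free orbits, with $e_i$ the horizontal
lifts of a local frame on $Y$. Then $[\T,e_i]=0$ and $e_i$ is parallel
along $\T$. By (\ref{eq:curv}),
\begin{equation}\label{eq:comm}
[\nabla^A_\T,D_A]=\sum\rho(e^i)R^A(\T,e_i)=\tfrac12\rho(\iota_\T F_A).
\end{equation}
The operator $\nabla^A_\T$ is skew-adjoint, since $\T$ preserves volume.
The usual proof that a Dirac operator is self-adjoint applies to $D_A$,
since $e_i$ has the same divergence on $X$ as on $Y$. Indeed, the only
extra term in $\Lie_{e_i}(\eta\wedge\vol_Y)$ is the horizontal 4-form
$\iota_{e_i}d\eta\wedge\vol_Y=0$.

By (\ref{eq:comm}) and (\ref{eq:tau}), the spinor part of
$\langle V,G\rangle$ is therefore
\[-2\Real\int_X\langle\nabla^A_\T\Psi,D_A\Psi\rangle
=\int_X\langle[\nabla^A_\T,D_A]\Psi,\Psi\rangle
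=\int_X\langle\iota_\T F_A,\tau(\Psi)\rangle.\]
It cancels the term containing $\tau$ in the form part. With
$\omega=\I F_A$, what remains is
\[\int_X\eta\wedge\iota_\T\omega\wedge(\omega^h+\I\delta)
=\int_X\tfrac12\,\omega\wedge\omega+\omega\wedge\I\delta.\]
This equals $\kappa$ because $[\omega]=2\pi c_1(\xi)$.\qed

\section{Comparing the moduli spaces}

This section proves Theorem B. From now on $\xi$ is a pullback, so
$\kappa=0$.

\subsection{$\pi^*$ is bijective}

Solutions on $Y$ pull back to solutions on $X$. Conversely, an
irreducible solution on $X$ has $V=G=0$ by (\ref{eq:vanish}). By Lemma
\ref{lem:descent} it is the pullback of a solution on $Y$.

Suppose the pullbacks of two solutions are isomorphic. The isomorphism
preserves the spinor connections, and hence parallel transport along
the orbits. But this transport is the circle action. So the isomorphism
is equivariant, and the two solutions are isomorphic on $Y$, together
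with their \Spinc\ structures.

\subsection{$\pi^*$ is a homeomorphism}

Fix an irreducible solution $\Sol=(A,\Psi)$ on $Y$, and regard it as a
solution on $X$. For a pair $u=(a,\psi)$ on $X$, put $f=\iota_\T a$.
Cartan's formula $\iota_\T da=\Lie a-df$ and the equation
$\nabla^A_\T=\Lie$ give
\begin{equation}\label{eq:V}
V(\Sol+u)=\Lie u+\bd_{\Sol+u}f,\qquad dV_\Sol(u)=\Lie u+\bd_\Sol f.
\end{equation}
These formulas hold at any configuration pulled back from $Y$. Note that
$u$ comes from $Y$ exactly when $f=0$ and $\Lie u=0$.

\begin{lem}\label{lem:slice}
There is an $\epsilon>0$ with the following property. Let
$\C=(A',\Psi')$ be a configuration on $X$ with
$\sup|\Psi'-\Psi|<\epsilon$. If $\bd_\Sol^*u=0$ and
$\Lie u+\bd_\C f=0$, then $u$ comes from $Y$.
\end{lem}

\begin{proof}
The action preserves $\Sol$, so
$\bd_\Sol^*\Lie u=\Lie\bd_\Sol^*u=0$. Pairing the second equation with
$\bd_\Sol f$ therefore gives
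\[0=\int_X|df|^2+\tfrac12|f|^2\Real\langle\Psi',\Psi\rangle
\geq\big(\lambda-\tfrac12\epsilon\sup|\Psi|\big)\int_X|f|^2,\]
where $\lambda$ is the lowest eigenvalue of $d^*d+\frac12|\Psi|^2$.
Since $\Psi\not\equiv0$, we have $\lambda>0$. For small $\epsilon$ it
follows that $f=0$, and then that $\Lie u=0$.
\end{proof}

Let $\Sigma_X=\ker\bd_\Sol^*$ be the slice on $X$. The slice $\Sigma_Y$
on $Y$ is the closed subspace of its elements that come from $Y$. In
these charts $\pi^*$ is the inclusion $\Sigma_Y\subset\Sigma_X$.

If $u\in\Sigma_X$ is small and $\Sol+u$ is a solution, then
$V(\Sol+u)=0$ by (\ref{eq:vanish}). Equation (\ref{eq:V}) and Lemma
\ref{lem:slice}, with $\C=\Sol+u$, show that $u\in\Sigma_Y$. So near
$\Sol$ the two moduli spaces are the same subset of $\Sigma_Y$. The
bijection $\pi^*$ is thus a local homeomorphism, and hence a
homeomorphism.

\subsection{The tangent spaces agree}

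Apply Theorem \ref{thm:identity} to $\Sol+tu$. Since
$V(\Sol)=G(\Sol)=0$, the coefficient of $t^2$ is
\begin{equation}\label{eq:hess}
\langle dV_\Sol(u),dG_\Sol(u)\rangle=0\qquad\text{for every }u.
\end{equation}
Let $u\in\ker\TT_\Sol$. Then $dV_\Sol(u)$ and $dG_\Sol(u)$ are
orthogonal and have sum zero, so both vanish. Equation (\ref{eq:V}) and
Lemma \ref{lem:slice}, with $\C=\Sol$, show that $u\in\Sigma_Y$. On
$\Sigma_Y$ we have $d\F_\Sol=dG_\Sol$. Hence $\ker\TT_\Sol=\ker\K_\Sol$.

Both operators have index zero, so $\Sol$ is regular on $X$ exactly when
it is regular on $Y$. Even without regularity, the common local model is
a submanifold of $\Sigma_X$ exactly when it is a submanifold of
$\Sigma_Y$. In either case $\pi^*$ is the identity in these charts. This
proves Theorem B.\qed

\section{The formula}

It remains to compare signs. For $0\leq r\leq1$ define an operator on
$Y$ by
\[P_r(f,b)=(-d^*b,\ *db-df+rf*d\eta).\]
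Then $P_0=P$, while $P_1$ is the restriction of $Q$ to invariant
1-forms $f\eta+b$. Harmonic forms on $X$ are invariant, so
$\det P_1=\det Q$. Call homology orientations of $Y$ and $X$
\emph{compatible} if they correspond under transport along $P_r$. This
notion does not involve a \Spinc\ structure. It is also independent of
$(g_Y,\eta)$, since these pairs form a convex set.

\begin{prop}\label{prop:sign}
For compatible homology orientations, a regular irreducible solution
$\Sol=(A,\Psi)$ has the same sign on $X$ as on $Y$.
\end{prop}

\begin{proof}
The operators $\TT_s$ commute with the action. They therefore split as
$\TT_s^{\rm inv}\oplus\TT_s'$, where the first summand acts on invariant
sections and the second on sections of average zero.

We first show that $\TT_s'$ does not affect the sign. Its domain and
range have a complex structure, equal to $\Lie/n$ on the Fourier modes
where $\Lie^2=-n^2$, $n\geq1$. Each $\TT_s'$ is complex linear. So the
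lines $\det\TT_s'$ have a continuous orientation, which is the standard
one wherever $\TT_s'$ is invertible. It suffices to check invertibility
at both ends. At $s=1$ it follows from Theorem B. At $s=0$, the kernel
and cokernel of $Q$ are invariant. The same holds for
$\nabla^A_\T-D_A$, because (\ref{eq:comm}) vanishes and so
\[\|(\pm\nabla^A_\T-D_A)\psi\|^2
=\|\nabla^A_\T\psi\|^2+\|D_A\psi\|^2.\]
Thus the sign on $X$ is computed by the path $\TT_s^{\rm inv}$.

Write an invariant pair as $u=(f\eta,0)+v$, where $f$ and $v$ come from
$Y$. At the configuration $(A,s\Psi)$ we have
\begin{equation}\label{eq:inv}
\bd^*u=\bd^*v,\qquad dV(u)=\bd f,\qquad dG(u)=dG(v)+(f*d\eta,0).
\end{equation}
Consider the square of elliptic operators
\[\K_{s,r}(f,v)=\big(\bd^*v,\ \bd f+dG(v)+r(f*d\eta,0)\big),
\qquad 0\leq s,r\leq1.\]
Three of its sides are $\K_{s,0}=\K_s$, $\K_{s,1}=\TT_s^{\rm inv}$, and
$\K_{0,r}=P_r\oplus(-D_A)$. Transport around a square is trivial, so we
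need only show that the fourth side $\K_{1,r}$ consists of invertible
operators.

For $r=0$ this is the regularity of $\Sol$. Let $r>0$ and
$\K_{1,r}(f,v)=0$, and put $u=(rf\eta,0)+v$. By (\ref{eq:inv}),
\[\bd_\Sol^*u=0,\qquad r^{-1}dV_\Sol(u)+dG_\Sol(u)=0.\]
By (\ref{eq:hess}) both terms of the sum vanish, so
$u\in\ker\TT_\Sol=0$. As $\K_{1,r}$ has index zero, it is invertible.
\end{proof}

\begin{proof}[Proof of Theorem C]
The statement about structures that are not pullbacks is Theorem A. Let
$\xi=\pi^*\xi_0$. By Lemma \ref{lem:coh}, $N\neq0$. So we can choose
$\delta$ such that all irreducible solutions on $Y$ are regular and the
class
\[\alpha=2\pi c_1(\xi)+\pi^*[\I\delta]\in N\]
is nonzero. A reducible solution for $\xi$ would have $F_A+\delta=0$ by
(\ref{eq:vanish}), and then $\alpha=0$. Hence there are no reducibles
for $\xi$, nor for any $\xi'$ that pulls back to $\xi$. Theorem B and
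(\ref{eq:fiber}) now give
\[\M(X,\xi,g_X,\pi^*(\delta)^+)
=\coprod_{\xi'\equiv\xi_0\bmod\chi}\M(Y,\xi',g_Y,\delta),\]
with every point regular on both sides. The left side is compact, and
hence finite. The signs agree by Proposition \ref{prop:sign}, and the
formula follows.

Suppose that $b_+(X)=1$. Then $N$ is a null line, so its nonzero
elements have nonzero self-dual part. The two halves of
$N\setminus\{0\}$ thus correspond to the two chambers of $X$, and
$\alpha$ can be put in either. If $\chi_\BR=0$, then $b_1(Y)=1$ and
$\pi^*:H^2(Y;\BR)\ra N$ is an isomorphism. In that case the two halves
are also the two chambers of each $\xi'$. Otherwise $b_1(Y)=2$, and the
right side does not depend on $\delta$.
\end{proof}

The consequences drawn in \cite{B2} follow at once.

\begin{cor}
If $b_+(X)>1$, then $X$ has simple type. If $b_+(X)=1$ and $b_1(Y)=2$,
the invariant of a pulled back \Spinc\ structure is the same in both
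chambers. If $X=Y\times S^1$ and $b_1(Y)>1$, then
$SW^4_X(\pi^*\xi_0)=SW^3_Y(\xi_0)$.
\end{cor}

\section{Final remarks}

For a pulled back \Spinc\ structure, Theorem \ref{thm:identity} can be
written as
\[\|\F\|^2=\|V\|^2+\|G\|^2.\]
So the failure of any configuration to be constant along the orbits is
bounded by its failure to solve the equations. Both the nonlinear and
the linear parts of Theorem B are instances of this bound.

The argument needs $\T$ to have no zeros, since otherwise $\eta$ does
not exist. For actions with a fixed point and $b_+>1$, Baldridge proved
in \cite{B3} that the invariants vanish.

\end{document}
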